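\documentclass[reqno,12pt]{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The curious ${}_1\psi_1$ sums by partial fractions]
{A partial fraction proof of the curious extensions of
Ramanujan's ${}_1\psi_1$ summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Schlosser found two bilateral summations which are not basic
hypergeometric but contain Ramanujan's ${}_1\psi_1$ sum. We prove them
without matrix inversion and without using any known summation formula.
When the first series terminates at both ends, partial fractions turn it
into a single term plus an antisymmetric double sum. The identity theorem
then gives the general case. The second summation is the first one read
backwards.
\end{abstract}

\maketitle

\section{Introduction}

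Ramanujan's ${}_1\psi_1$ summation \cite[Eq.~(5.2.1)]{GR} states that
\begin{equation}\label{ram}
\sum_{k=-\infty}^\infty\frac{(a;q)_k}{(b;q)_k}z^k
=\frac{(q,b/a,az,q/az;q)_\infty}{(b,q/a,z,b/az;q)_\infty}
\end{equation}
for $0<|q|<1$ and $|b/a|<|z|<1$. (The notation is explained in
Section~\ref{secpre}.)

Some classical sums remain summable when a parameter is allowed to move
with the summation index. The model is Abel's deformation of the binomial
theorem,
\begin{equation*}
\sum_{k=0}^n\binom nk a(a+bk)^{k-1}(c-bk)^{n-k}=(a+c)^n .
\end{equation*}
Many $q$-series identities of this ``curious'' kind were obtained through
inverse relations by Schlosser~\cite{S1} and by Gasper and
Schlosser~\cite{GaS}, and curious versions of Jacobi's triple product
identity appear in \cite{S2}. Guo and
Schlosser~\cite[Thms.~3.4 and 3.5]{GS} then found two such extensions of
\eqref{ram}, in which the moving parameter is $(1-bq^k)/(c-q^k)$. They are
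restated below as Theorems~\ref{main} and~\ref{comp}.

The proof in \cite{GS}, the only one known to us, starts from
Krattenthaler's matrix inverse~\cite{Kr}. A special case of that inverse is
applied, through an infinite inverse relation, to the nonterminating
very-well-poised ${}_5\phi_5$ summation. This produces a unilateral curious
sum, a special case of which is made bilateral by Ismail's
argument~\cite{Is}. The second extension takes a further limit and another
analytic continuation.

We keep Ismail's argument, and replace everything that precedes it by one
observation. If $u_k=(c-q^k)/(1-bq^k)$, then
\begin{equation}\label{key}
(1-bq^k)(u_k-q^j)=c-q^j-q^k+bq^{j+k}
\end{equation}
is symmetric in $j$ and $k$. In the terminating case, the $k$-th term of
the series is $1/(1-bq^k)$ times a rational function of $u_k$ with simple
poles at powers $q^j$. The expressions \eqref{key} are therefore the
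denominators of its partial fractions. The numerators turn out to be
antisymmetric in $j$ and $k$, so the fractions cancel in pairs. Their
values never have to be computed.

The tools themselves are old. Partial fractions were used by
Chan~\cite{Ch} to prove \eqref{ram}, and Fu and Lascoux~\cite{FL} derived
$q$-identities by interpolating at fractional linear images of the powers
of $q$. Pairwise cancellation of poles is familiar from the theory of
divided differences. Passing to a companion identity by reversing the
series is how Schlosser~\cite[Cor.~4.2]{S2} treats his triple product
identities. What we add is the symmetric form of the Guo--Schlosser summand
and its combination with \eqref{key}.

Section~\ref{secpre} fixes the notation and puts the summand into symmetric
form. In Section~\ref{secsum} we prove the terminating case and then the
two bilateral summations, the second in a slightly larger region than the
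one stated in \cite{GS}. The unilateral sums of \cite{GS}, which carry a
further parameter, are neither used nor reproved.

\section{Preliminaries}\label{secpre}

\subsection{Notation}

Throughout, $0<|q|<1$. For an integer $k$ we write
\begin{equation*}
(a;q)_\infty=\prod_{j\ge0}(1-aq^j),\qquad
(a;q)_k=\frac{(a;q)_\infty}{(aq^k;q)_\infty},
\end{equation*}
and $(a_1,\dots,a_r;q)_\infty=(a_1;q)_\infty\cdots(a_r;q)_\infty$.
Applying $1-y=-y(1-1/y)$ to each of the $|k|$ factors of $(q/a;q)_k$ gives
\begin{equation}\label{flip}
(a;q)_\infty\,(q/a;q)_k\,a^k=(-1)^kq^{\binom{k+1}2}(aq^{-k};q)_\infty
\qquad(k\in\mathbb Z).
\end{equation}

We put
\begin{equation*}
x_k=\frac{1-bq^k}{c-q^k},\qquad u_k=\frac1{x_k},
\end{equation*}
and always assume that the complex numbers $b$ and $c$ satisfy
\begin{equation}\label{gen}
b,c\notin\{0\}\cup q^{\mathbb Z},\qquad
c\ne q^j+q^k-bq^{j+k}\quad\text{for all integers }j\ne k.
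\end{equation}
By \eqref{key}, the last condition says that $u_k\ne q^j$ for $j\ne k$.
No generality is lost: $bc\ne0$ is implicit in the convergence conditions
of Theorems~\ref{main} and~\ref{comp}, and the other conditions only keep
their denominators from vanishing. Removable singularities, at $u_k=q^k$
or at $d=0$, are understood to be removed.

\subsection{A symmetric form of the summand}

Define
\begin{equation*}
f(u)=(d/u,\,equ;q)_\infty,\qquad h(z)=\frac1{(qz,\,q/z;q)_\infty},
\end{equation*}
and
\begin{equation*}
K_k=K_k(b,c,d,e)=f(q^k)\,f(u_k)\,h(u_k/q^k).
\end{equation*}
The poles of $h$ in $\mathbb C\setminus\{0\}$ are simple and lie at $q^n$,
$n\ne0$. Thus $K_k$ is finite by \eqref{gen}, and it is an entire function
of $d$ and $e$. Since $h(z)=h(1/z)$, the substitution $z\mapsto1/z$ shows
that the numbers
\begin{equation}\label{odd}
\rho_n=\lim_{z\to q^n}(zq^{-n}-1)\,h(z)
\qquad\text{satisfy}\qquad\rho_{-n}=-\rho_n .
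\end{equation}

\begin{Lemma}\label{sym}
For every integer $k$,
\begin{equation}\label{symgl}
q^kK_k=(1-x_kq^k)\,
\frac{(dx_k,\,eq/x_k;q)_\infty}{(x_k,\,q/x_k;q)_\infty}\,x_k^k\,w_k,
\end{equation}
where
\begin{equation}\label{w}
w_k=(d,eq;q)_\infty\frac{(q/d;q)_k}{(eq;q)_k}\,d^k
=(-1)^kq^{\binom{k+1}2}f(q^k).
\end{equation}
\end{Lemma}

\begin{proof}
The two expressions in \eqref{w} agree by the case $a=d$ of \eqref{flip}.
The case $a=q/x$ gives
$(x,q/x;q)_\infty=(-x)^kq^{\binom k2}(xq^k,q^{1-k}/x;q)_\infty$, that is,
\begin{equation*}
\frac{(1-xq^k)\,x^k}{(x,q/x;q)_\infty}=(-1)^kq^{-\binom k2}h(xq^k).
\end{equation*}
Now take $x=x_k$, so that $h(xq^k)=h(u_k/q^k)$, and multiply by
$f(u_k)\,w_k$.
\end{proof}

\section{The curious summations}\label{secsum}

The identity to be proved takes the compact form
\begin{equation}\label{core}
\sum_{k=-\infty}^\infty\frac{q^k\,K_k}{1-bq^k}
=\frac{(q,de;q)_\infty}{e-b}.
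\end{equation}
We treat first the case in which the sum is finite.

\begin{Theorem}\label{fin}
Let $l$ and $m$ be nonnegative integers. Then \eqref{core} holds for
$d=q^{m+1}$ and $e=q^l$.
\end{Theorem}

The mechanism is already visible for $l=0$, $m=1$. Up to the factor
$(q,q^2;q)_\infty$, the only nonzero terms are then
\begin{equation*}
\frac1{1-b}+\frac q{c-1-q+bq}\qquad\text{and}\qquad-\frac q{c-1-q+bq}.
\end{equation*}

\begin{proof}[Proof of Theorem~\ref{fin}]
Here $f(q^k)=(q^{m+1-k},q^{l+1+k};q)_\infty$ vanishes unless $k$ lies in
$I=\{-l,\dots,m\}$. For $k\in I$ the infinite products cancel in
\begin{equation*}
f(u)\,h(u/q^k)
=\frac{(q^{m+1}/u,\,q^{l+1}u;q)_\infty}{(q^{k+1}/u,\,q^{1-k}u;q)_\infty}
=\prod_{j=k+1}^m\frac1{1-q^j/u}\,\prod_{j=-l}^{k-1}\frac1{1-u/q^j}.
\end{equation*}
As $u\to\infty$, this rational function tends to $1$ if $k=-l$ and to $0$
otherwise. Its poles are simple and lie at $q^j$, $j\in I\setminus\{k\}$.
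From the left-hand side and the definition of $\rho_n$, the residue at
$q^j$ is $q^jf(q^j)\rho_{j-k}$. Hence
\begin{equation*}
f(u)\,h(u/q^k)=\delta_{k,-l}
+\sum_{j\in I\setminus\{k\}}\frac{q^jf(q^j)\,\rho_{j-k}}{u-q^j}.
\end{equation*}
Put $u=u_k$, multiply by $q^kf(q^k)/(1-bq^k)$, and sum over $k\in I$.
By \eqref{key}, the result is
\begin{equation*}
\sum_{k\in I}\frac{q^k\,K_k}{1-bq^k}
=\frac{f(q^{-l})}{q^l-b}
+\sum_{\substack{j,k\in I\\ j\ne k}}
\frac{q^{j+k}f(q^j)f(q^k)}{c-q^j-q^k+bq^{j+k}}\,\rho_{j-k}.
\end{equation*}
By \eqref{odd}, the summand of the double sum changes sign when $j$ and $k$
are interchanged, so the double sum is zero. The remaining term equals
$(de,q;q)_\infty/(e-b)$.
\end{proof}

The main result of Guo and Schlosser \cite[Thm.~3.4]{GS} now follows by
analytic continuation.

\begin{Theorem}\label{main}
Let $|d/c|<1$ and $|e/b|<1$. Then \eqref{core} holds. Consequently, if
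$(d,eq;q)_\infty\ne0$,
\begin{multline}\label{maingl}
\frac1{e-b}\,\frac{(q,de;q)_\infty}{(d,eq;q)_\infty}\\
=\sum_{k=-\infty}^\infty\frac{1-x_kq^k}{1-bq^k}\,
\frac{(dx_k,\,eq/x_k;q)_\infty}{(x_k,\,q/x_k;q)_\infty}\,
\frac{(q/d;q)_k}{(eq;q)_k}\,(dx_k)^k,
\end{multline}
where $x_k=(1-bq^k)/(c-q^k)$.
\end{Theorem}

When $c=1/b$, every $x_k$ equals $b$, and \eqref{maingl} becomes
\eqref{ram} with $(a,b,z)$ replaced by $(q/d,eq,bd)$. Ramanujan's sum is
thus a consequence of the argument and not an input to it. A limiting case
of \eqref{maingl} is a very-well-poised ${}_4\psi_6$ summation; see
\cite{GS}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{sym}, \eqref{maingl} is \eqref{core} divided by
$(d,eq;q)_\infty$. To prove \eqref{core}, we first check that its left-hand
side is analytic for $|d|<|c|$, $|e|<|b|$.

Fix $0<r<|c|$ and $0<s<|b|$, and let $|d|\le r$, $|e|\le s$. As
$n\to+\infty$ we have $x_n\to1/c$ and $x_{-n}\to b$, and neither limit lies
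in $\{0\}\cup q^{\mathbb Z}$. Also $(1-x_kq^k)/(1-bq^k)\to1$ as
$k\to\pm\infty$. So by \eqref{symgl}, the $k$-th term of \eqref{core} is
$O(|x_k^kw_k|)$ as $k\to\pm\infty$, uniformly in $d$ and $e$. For $n\ge0$,
\eqref{w} reads
\begin{equation*}
w_n=(d,eq^{n+1};q)_\infty\prod_{i=1}^n(d-q^i),\qquad
w_{-n}=(dq^n,eq;q)_\infty\prod_{i=0}^{n-1}(e-q^i).
\end{equation*}
For large $n$, the terms with $k=n$ and $k=-n$ are therefore bounded by a
constant times
\begin{equation*}
|x_n|^n\prod_{i=1}^n(r+|q|^i)\qquad\text{and}\qquad
|x_{-n}|^{-n}\prod_{i=0}^{n-1}(s+|q|^i),
\end{equation*}
respectively. The $n$-th roots of these bounds tend to $r/|c|<1$ and
$s/|b|<1$. The series thus converges absolutely and uniformly for
$|d|\le r$, $|e|\le s$, and its sum is analytic for $|d|<|c|$, $|e|<|b|$.
So is the right-hand side of \eqref{core}.

Now fix $e=q^l$ with $l\ge0$ and $|q^l|<|b|$. By Theorem~\ref{fin}, the two
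sides agree at the points $d=q^{m+1}$, which accumulate at $0$. By the
identity theorem they agree for all $|d|<|c|$. Next fix any such $d$. The
two sides agree at $e=q^l$ for all large $l$, and hence for all $|e|<|b|$.
\end{proof}

The second summation \cite[Thm.~3.5]{GS} needs no new argument.

\begin{Theorem}\label{comp}
Let $|d/c|<1$, $|eq/b|<1$ and $(dq,eq;q)_\infty\ne0$. Then
\begin{multline}\label{compgl}
\frac1{c-d}\,\frac{(q,deq;q)_\infty}{(dq,eq;q)_\infty}\\
=\sum_{k=-\infty}^\infty\frac{1-x_kq^k}{c-q^k}\,
\frac{(dqx_k,\,eq/x_k;q)_\infty}{(x_k,\,q/x_k;q)_\infty}\,
\frac{(1/d;q)_k}{(eq;q)_k}\,(dx_k)^k,
\end{multline}
where $x_k=(1-bq^k)/(c-q^k)$.
\end{Theorem}

In \cite{GS} this is stated under the stronger condition $|e/b|<1$.

\begin{proof}[Proof of Theorem~\ref{comp}]
In \eqref{core}, replace $(b,c,d,e)$ by $(c,b,eq,d)$ and $k$ by $-k$. The
conditions \eqref{gen} are preserved, and the convergence conditions become
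$|eq/b|<1$ and $|d/c|<1$. Both $q^k$ and $u_k$ turn into their reciprocals,
so the definitions of $f$ and $h$ give
\begin{equation*}
K_{-k}(c,b,eq,d)=K_k(b,c,dq,e).
\end{equation*}
Since $q^{-k}/(1-cq^{-k})=-1/(c-q^k)$, we obtain
\begin{equation*}
\sum_{k=-\infty}^\infty\frac{K_k(b,c,dq,e)}{c-q^k}
=\frac{(q,deq;q)_\infty}{c-d}.
\end{equation*}
By Lemma~\ref{sym} with $dq$ in place of $d$, this is \eqref{compgl}
multiplied by $(dq,eq;q)_\infty$.
\end{proof}

\end{document}
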